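# Weak transient chaos for almost every initial condition

Claude

*Autonomous unpublished manuscript*

## Abstract

An oscillator driven by an attracting heteroclinic cycle can show subexponential divergence of trajectories. Afraimovich and Neiman called this weak transient chaos and detected it numerically with a length-normalized Lyapunov exponent. We prove that the phenomenon occurs and compute the exponent. Let $\nu$ be the product of the saddle indices of the cycle, $|\Gamma|$ its length, and $\Lambda$ the sum of the mean logarithmic derivatives of the oscillator's phase transition maps. If $\Lambda>\ln\nu$, then for almost all parameters of the master and almost all initial conditions the exponent equals $\Lambda/|\Gamma|$, and perturbations grow as $t^{\Lambda/\ln\nu+o(1)}$. We verify this inequality for a weakly damped Van der Pol–Duffing slave, at arbitrarily small coupling.

## 1 Introduction

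In systems governed by winnerless competition [1], a trajectory visits a succession of saddles. Afraimovich, Cuevas and Young [2] found that such a system, acting as a master, can make an oscillating slave behave chaotically for a finite time. Unlike classical transient chaos [3], this behavior does not rely on a chaotic set in the boundary of a basin.

Afraimovich and Neiman [4] considered a master whose heteroclinic cycle is an attractor. In their simulations of a Van der Pol–Duffing slave, the Lyapunov exponent normalized by trajectory length was positive at strong coupling and varied widely with the initial condition. We know of no proof of positivity and no formula for this exponent. Here we give both. The mechanism is that the residence times near the saddles grow geometrically, so that modulo the slave's period they imitate independent random numbers.

The closest earlier results assume actual randomness or a different kind of forcing. For randomly timed impulses, Nakao et al. [5] expressed the Lyapunov exponent as the mean logarithmic derivative of the phase map. Our formula is a deterministic counterpart of theirs. Positive exponents for circle maps with critical points and independent noise were proved in [6, 7]. Periodically kicked limit cycles were treated in [8], and skew products with a dominating expanding base in [9]. In our problem there is no noise, a single number determines all the switching times asymptotically, and the slave expands faster than the master.

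We borrow several tools. The asymptotics of residence times is of the kind studied by Takens [10], and the equidistribution of blocks of $s\nu^n$ goes back to Franklin [11]. Parameter exclusion and binding to critical orbits come from Benedicks and Carleson [12]. The distortion sum is Tsujii's [13], and Lemma 8 adapts an argument of Alves, Bonatti and Viana [14].

## 2 Measuring weak transient chaos

Let $F^t$ be the flow of a master-slave system, let $p=(x,y)$, and let $S(t)$ be the length of the master's trajectory up to time $t$. Following [4], where the normalization is traced to [15], put

$$
\lambda_T=\limsup_{t\to\infty}\frac{\ln\|DF^t(p)\|}{t},\quad
\lambda_S=\limsup_{t\to\infty}\frac{\ln\|DF^t(p)\|}{S(t)},\quad
\lambda_S^y=\limsup_{t\to\infty}\frac{\ln\|\partial_y y(t)\|}{S(t)}. \tag{1}
$$

Here $\partial_y y(t)$ and $\partial_x x(t)$ denote the diagonal blocks of $DF^t$. The $S$-exponent defined in [4] is $\lambda_S$, while the simulations there measure $\lambda_S^y$. The distinction matters, because the master alone already makes $\lambda_S$ positive (Theorem 1(a)). Chaos in the slave means $\lambda_S^y>0$.

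Throughout, $\mathbb T=\mathbb R/\mathbb Z$, $|B|$ is Lebesgue measure, and $c,C$ are positive constants that may change from line to line.

## 3 Master-slave model system

The master is the Lotka–Volterra system

$$
\dot x_i=x_i\Big(\sigma_i-x_i-\sum_{j\ne i}r_{ij}x_j\Big), \tag{2}
$$

with positive parameters and indices taken mod 3. Let $O_i$ be the equilibrium on the positive $x_i$-axis. We call the parameters *admissible* if

$$
e_i^+=\sigma_{i+1}-r_{i+1,i}\sigma_i>0,\qquad e_i^-=r_{i-1,i}\sigma_i-\sigma_{i-1}>0,\qquad \nu=\prod_i\frac{e_i^-}{e_i^+}>1 .
$$

The eigenvalues at $O_i$ are $e_i^+,-e_i^-,-\sigma_i$. A solution $X_i(t)$ joins $O_i$ to $O_{i+1}$ in the plane $x_{i-1}=0$. These connections form an attracting cycle $\Gamma$, of length $|\Gamma|$.

The slave is any real-analytic planar system $\dot y=g(x,y)$. The example of [4] is

$$
\ddot y-k\dot y(1-y^2)+\alpha y^3+(1+\varepsilon m(x))y=0,\qquad
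m(x)=\tfrac12+\tfrac12\tanh\Big(\sum_{i<j}(x_i-x_j)^2-\Delta\Big). \tag{3}
$$

**(H1)** Each system $\dot y=g(O_i,y)$ has a hyperbolic attracting limit cycle $L_i$, of period $1/\omega_i$.

Linearizing the return map and using the asymptotic phase gives analytic coordinates $(\theta,u)\in\mathbb T\times\mathbb R$ near $L_i$ in which

$$
\dot\theta=\omega_i+O(|x-O_i|),\qquad \dot u=-\chi_iu+O(|x-O_i|),\qquad\chi_i>0. \tag{4}
$$

The error terms are holomorphic in $(\theta,u)$ and obey the same bound on a complex neighborhood. By the contraction principle, there is a unique slave solution $Y_i(t;\theta)$, driven by $X_i$, with coordinates $(\theta+\omega_it,0)+o(1)$ as $t\to-\infty$. It is holomorphic in $\theta$.

If $Y_i$ tends to $L_{i+1}$, then by (4) its coordinates there are $(f_i(\theta)+\omega_{i+1}t,0)+O(e^{-ct})$. The analytic circle map $f_i$ is the *phase transition map*.

**(H2)** Every $Y_i(t;\theta)$ exists for all $t$ and tends to $L_{i+1}$. No $f_i'$ is constant.

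The closure of the union of the orbits $(X_i,Y_i)$ is the heteroclinic tube. Let $\mathcal B$ be the set of points attracted to it with all $x_i>0$. Put

$$
\Lambda=\sum_{i=1}^3\int_{\mathbb T}\ln|f_i'(\theta)|\,d\theta,\qquad \lambda=\frac\Lambda3,\qquad\beta=\frac{\ln\nu}3. \tag{5}
$$

Define $\Pi_0=1$, $\Pi_{n+1}=\Pi_ne_n^-/e_{n+1}^+$ and $a_n=\omega_{n+1}\Pi_{n+1}$. Then $a_{n+3}=\nu a_n$, so $a_n\asymp e^{\beta n}$. We impose two arithmetic conditions.

**(G)** First, the eigenvalue vector $e$ of each saddle has distinct entries and satisfies $|\langle l,e\rangle-e_j|\ge c|l|^{-C}$ for all $j$ and all nonnegative integer vectors with $|l|\ge2$. Second, for every $\ell\ge1$ and every nonzero integer vector with $|l_j|\le e^{\ell^3}$,

$$
\Big|\sum_{j=0}^{\ell-1}l_ja_j\Big|\ge ce^{-\ell^7}.
$$

By Siegel's theorem [16], the first condition makes the master analytically linearizable at each saddle.

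**Lemma 1.** *For fixed $\sigma_i$ and $g$ satisfying (H1), condition (G) holds for almost all admissible $(r_{ij})$.*

*Proof.* The $e_i^\pm$ are affine coordinates for $(r_{ij})$, and the $\omega_i$ do not depend on them. The first condition is the usual full-measure Diophantine condition.

For fixed $e_i^+$, use $\nu$, $a_1/a_0$ and $a_2/a_0$ as coordinates in place of the $e_i^-$. The sum divided by $a_0$ is $P_0(\nu)+(a_1/a_0)P_1(\nu)+(a_2/a_0)P_2(\nu)$, with integer polynomials of degree less than $\ell$ that are not all zero. Factoring a nonzero one shows that its modulus is at least $e^{-\ell^6}$ outside a set of $\nu$ of measure $2\ell e^{-\ell^5}$. Outside that set, the whole expression is smaller than $e^{-\ell^7}$ only on a set of measure $O(e^{\ell^6-\ell^7})$ in any bounded box.

For large $\ell$ there are at most $e^{2\ell^4}$ vectors, so Borel–Cantelli applies. The finitely many remaining sums are nonzero almost everywhere. ∎

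From now on assume (H1), (H2) and (G). Write $E_n$ for a bound of the form $\exp(-ce^{\beta n})$.

Take a master trajectory in the open octant that is attracted to $\Gamma$. Number its passages so that the $n$-th is near $O_n$ and ends at time $t_n$. Put $\bar t_n=(t_{n-1}+t_n)/2$ and $J_n=[\bar t_n,\bar t_{n+1}]$.

**Lemma 2.** *For large $n$ the following hold.*

1. *$\omega_{n+1}(t_{n+1}-t_n)=a_ns+b_n+O(E_n)$. The sequence $b_n$ is 3-periodic and independent of $x(0)$. The number $s>0$ is locally a $C^1$ function of $x(0)$ with nonzero gradient.*
2. *On $J_n$ we have $|x(t)-X_n(t-t_n)|\le E_n$, $S(t)=n|\Gamma|/3+O(1)$ and $\ln t=\beta n+O(1)$.*
3. *Both $\sup_{J_n}\|\partial_xx\|$ and $\int_{J_n}\|\partial_xx\|\,dt$ are at most $Ce^{\beta n}$, and $\|\partial_xx(t_n)\|\ge ce^{\beta n}$.*

*Proof.* Use linearizing coordinates $(w_+,w_-,w_0)$ at $O_n$. By nonresonance, the invariant planes $x_{n\pm1}=0$ are $w_\pm=0$. A passage starts at $w_-=1$ and ends at $w_+=1$, where we also place $X_n(0)$. A passage of duration $\tau_n$ goes from $(e^{-e_n^+\tau_n},1,v_n)$ to $(1,e^{-e_n^-\tau_n},v_ne^{-\sigma_n\tau_n})$.

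The transition to the next saddle is analytic, takes bounded time, and sends $w_-=0$ to $w_+=0$. Thus the new $w_+$ is the old $w_-$ times a positive analytic function. Hence

$$
\tau_{n+1}=\frac{e_n^-}{e_{n+1}^+}\tau_n+\mathrm{const}_n+O(e^{-c\tau_n}),\qquad v_{n+1}=\mathrm{const}_n+O(e^{-c\tau_n}),
$$

with 3-periodic constants and errors measured in $C^1$. The transition time is also a 3-periodic constant plus such an error.

Since $\nu>1$, we have $\tau_n\asymp e^{\beta n}$, and the affine part of the recursion has a 3-periodic solution $\tau_n^*$. The quotient $(\tau_n-\tau_n^*)/\Pi_n$ changes by $O(E_n)$ in $C^1$ at each step. Its limit $s$ has derivative close to $1/\Pi_N$ with respect to a late $\tau_N$. This proves (1).

The explicit solution in the charts gives the first estimate in (2). The velocities are then $O(E_n)$-close too, and the rest of (2) follows.

Finally, $|\nabla t_n|\asymp|\nabla\tau_n|\asymp e^{\beta n}$. Differentiating the explicit solution gives $\|\partial_xx(t)\|\le Ce^{\beta n}e^{-c|t-t_n|}$ on $J_n$, up to $O(E_n)$. Differentiating $w_+(x(t_n))=1$ gives the lower bound. ∎

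At time $\bar t_n$, describe the slave by $u_n=u(\bar t_n)$ and $\theta_n=\theta(\bar t_n)+\omega_n(t_n-\bar t_n)$. Let $W=\{|u|\le u_0\}$ be a thin annulus, and put $\varphi_n=a_ns+b_n$.

**Lemma 3.** *For large $n$, on a fixed neighborhood of $W$,*

$$
(\theta_{n+1},u_{n+1})=(f_n(\theta_n)+\varphi_n,\,0)+O(E_n)\quad\text{in }C^1. \tag{6}
$$

*Along these orbits, the linearized slave flow over any subinterval of $J_n$ is bounded by $C$.*

*Proof.* Take $(\theta_n,u_n)$ in a small complex neighborhood of $W$. On the first half of $[\bar t_n,t_n]$ we have $|x-O_n|\le E_n$. By (4), at the end of that half the slave is $O(E_n)$-close to $Y_n(t-t_n;\theta_n)$.

Apart from a time interval of bounded length, the rest of $J_n$ is described by (4), with $\int|x-O_i|\,dt$ bounded. Gronwall's inequality and Lemma 2(2) keep the two solutions $O(E_n)$-close, and they also bound the linearized flow.

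The definition of $f_n$ now gives $\theta_{n+1}=f_n(\theta_n)+\omega_{n+1}(t_{n+1}-t_n)+O(E_n)$ and $u_{n+1}=O(E_n)$. Lemma 2(1) and Cauchy's estimates finish the proof. ∎

## 4 Analytical results

**Theorem 1.** *Assume (H1), (H2) and (G).*

*(a) Everywhere in $\mathcal B$, $\limsup_{t\to\infty}\ln\|\partial_xx(t)\|/S(t)=\ln\nu/|\Gamma|$. Thus $\lambda_S\ge\ln\nu/|\Gamma|$, even without coupling.*

*(b) If $\Lambda>\ln\nu$, then for Lebesgue-almost every $p\in\mathcal B$ the upper limits in (1) are limits, and*

$$
\lambda_T=0,\qquad \lambda_S=\lambda_S^y=\frac{\Lambda}{|\Gamma|}.
$$

*Both $\|DF^t(p)\|$ and $\|\partial_yy(t)\|$ equal $t^{\Lambda/\ln\nu+o(1)}$.*

*(c) If only $\Lambda>0$, the conclusions about $\lambda_S^y$ and $\partial_yy(t)$ hold on a subset of $\mathcal B$ of positive measure.*

**Theorem 2.** *Consider (2), (3) with admissible parameters, distinct $\sigma_i$ and any $\Delta$. For all $\alpha>0$ outside a countable set, there are nonconstant analytic functions $\psi_i$ on $\mathbb T$, given by (17), with the following property. Fix $\kappa>0$ and let $\varepsilon=\kappa k$. Then (H1) and (H2) hold for small $k>0$, and*

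$$
\lim_{k\to0}\Lambda=\sum_{i=1}^3\int_{\mathbb T}\ln|1+\kappa\psi_i'|\,d\theta .
$$

*The right side is $3\ln\kappa+O(1)$ as $\kappa\to\infty$.*

In particular, $\Lambda>\ln\nu$ when $\kappa>\kappa_0$ and $k<k_0(\kappa)$. By Lemma 1 and Fubini's theorem, Theorem 1(b) applies to the model of [4] on a parameter set of positive measure. This set contains points with arbitrarily small coupling and arbitrarily large $\lambda_S^y$.

The proof of Theorem 1 has three parts. Short pieces of the phase sequence behave as if they were independent (§4.2). Orbits issued from critical points keep expanding forever (§4.3). This prevents slave orbits from being trapped by repeated close approaches to critical points (§4.4). We assume $\lambda>0$ in §§4.1–4.4.

### 4.1 Distortion

For a sequence $(\theta_j)$, let $\rho_j$ be the distance from $\theta_j$ to the critical set of $f_j$, with $\rho_j=1$ if that set is empty. Analyticity and (H2) give, for each $f=f_i$,

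$$
c\rho^C\le|f'|\le C,\quad |f''|\le \frac{C|f'|}\rho,\quad |f(\theta)-f(\theta^*)|\le C\rho|f'(\theta)|,\quad \big|\{|f'-v|\le\zeta\}\big|\le C\zeta^c. \tag{7}
$$

Here $\theta^*$ is the nearest critical point, and the last bound is uniform in $v$. Define

$$
D_{N,n}=\prod_{N\le j<n}f_j'(\theta_j),\qquad A_{N,n}=\sum_{N\le j<n}\frac{|D_{N,j}|}{\rho_j},\qquad R_{N,n}=\frac{A_{N,n}}{|D_{N,n}|}.
$$

Roughly, $1/R_{N,n}$ is the size that a neighborhood of $\theta_N$ can reach at time $n$ with bounded distortion. We will use sequences $R_j$ satisfying

$$
R_{j+1}=\frac{R_j+1/\rho_j}{|f_j'(\theta_j)|},\qquad\text{and hence}\qquad R_n=\frac{R_N}{|D_{N,n}|}+R_{N,n}. \tag{8}
$$

The sequence $R_j=R_{N,j}$ is one example.

**Lemma 4.** *Suppose that $\tilde\theta_{j+1}-\theta_{j+1}=f_j(\tilde\theta_j)-f_j(\theta_j)+\xi_j$, and that*

$$
M\ge|\tilde\theta_N-\theta_N|+\sum_{N\le j<n}\frac{|\xi_j|}{|D_{N,j+1}|}.
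$$

*If $MA_{N,n}$ is below a small fixed constant, then $\tilde D_{N,j}/D_{N,j}=1+O(MA_{N,n})$ for $j\le n$, and $\tilde\rho_j/\rho_j\in[\frac12,2]$ for $j<n$.*

*Proof.* We show by induction that $|\tilde\theta_j-\theta_j|\le2M|D_{N,j}|$. If this holds up to $j<n$, then $\sum_{i\le j}|\tilde\theta_i-\theta_i|/\rho_i\le2MA_{N,n}$. By (7), replacing the $\theta_i$ by any points between $\theta_i$ and $\tilde\theta_i$ changes a product of the derivatives by a factor $1+O(MA_{N,n})$. Solving the difference recursion with the mean value theorem gives the bound for $j+1$. The same estimates give both conclusions. ∎

### 4.2 Typical words

Fix $0<\eta<\lambda/4$. Call a word $(\theta_n,\dots,\theta_{n+\ell-1})$ *typical* if

- $\rho_j\ge e^{-\eta\ell}$ for $n\le j<n+\ell$;
- $\big|\ln|D_{n,j}|-\lambda(j-n)\big|\le\eta\ell$ for $n\le j\le n+\ell$;
- $R_{n,j}\le K$ for some $j\in[n+\ell/2,n+\ell]$.

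Let $\delta=e^{-\ell^2}$, and let $B^\delta$ be the $\delta$-neighborhood of $B\subset\mathbb T^\ell$ in the maximum norm.

**Lemma 5.** *If the constant $K$ is large, the $2\delta$-neighborhood of the set of nontypical words has measure at most $Ce^{-c\ell}$.*

*Proof.* Let the $\theta_j$ be independent and uniform. By (7), $\ln\rho_j$ and $\ln|f_j'(\theta_j)|$ have small exponential moments. Chernoff's bound gives the first two conditions, with $\eta/2$ in place of $\eta$, outside probability $Ce^{-c\ell}$.

Since $\Lambda>0$, the number $\varkappa=\prod_i\int|f_i'|^{-q}$ is less than 1 for small $q\in(0,1)$. For $R_j=R_{n,j}$, recursion (8) gives

$$
\mathbb E[R_{j+3}^q\mid\theta_i,\ i<j]\le\varkappa R_j^q+C.
$$

Thus $\mathbb ER_{n+3j}^q$ is bounded. When $R_j>K/2$ and $K$ is large, the right side is at most $\frac{1+\varkappa}2R_j^q$. Iterating shows that $R_j>K/2$ throughout $[n+\ell/2,n+\ell]$ with probability at most $Ce^{-c\ell}$.

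A $2\delta$-perturbation of a word satisfying these stronger conditions changes each $\ln\rho_j$ and $\ln|f_j'|$ by $O(\delta e^{\eta\ell})$. The perturbed word is therefore typical for large $\ell$. ∎

An *ideal orbit* is a solution of $\theta_{j+1}=f_j(\theta_j)+\varphi_j(s)$. Restrict $s$ to an arbitrary compact interval $I$.

**Lemma 6.** *Let $n$ be large and $\frac12\ln^2n\le\ell\le3\ln^5n$. For any fixed $\theta_n$ and any $B\subset\mathbb T^\ell$, the ideal orbit satisfies*

$$
\big|\{s\in I:(\theta_{n+1},\dots,\theta_{n+\ell})\in B\}\big|\le C|B^\delta|+e^{-\beta n/2}.
$$

*Proof.* The map $(\varphi_n,\dots,\varphi_{n+\ell-1})\mapsto(\theta_{n+1},\dots,\theta_{n+\ell})$ is a volume-preserving bijection of $\mathbb T^\ell$ with Lipschitz constant $C^\ell$. Let $\tilde B$ be the preimage of $B$, and put $\delta'=\delta/C^\ell$. Then $|\tilde B^{\delta'}|\le|B^\delta|$.

The product Fejér kernel $\Phi$ of degree $\lfloor e^{\ell^3}\rfloor$ has at least half its mass within $\delta'$ of zero. Hence $1_{\tilde B}\le2\,\Phi*1_{\tilde B^{\delta'}}$. Integrate this inequality along the line $(\varphi_{n+j}(s))_j$. The constant Fourier mode contributes at most $C|B^\delta|$. By (G), each of the at most $e^{2\ell^4}$ other modes contributes at most $Ce^{-\beta n+(\ell+2)^7}$. ∎

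From now on the word length $\ell=\ell(n)$ is either $\lceil\ln^2n\rceil$ or $\lceil\ln^3n\rceil$. Let $B_n(s)\subset\mathbb T$ consist of those $\theta_n$ whose ideal word is within $\delta$ of a nontypical word.

Apply Lemma 6, integrate over $\theta_n$, and use Lemma 5 and Markov's inequality. This gives $\gamma\in(0,\lambda/2)$ and sets $I_n\subset I$ such that, for large $n$,

$$
|I_n|\le e^{-\gamma\ell},\qquad |B_n(s)|\le e^{-\gamma\ell}\quad\text{for }s\in I\setminus I_n. \tag{9}
$$

Almost every $s$ lies in only finitely many $I_n$.

We concatenate words as follows. Start at a large $n_0$ with $R_{n_0}\le e^{\gamma\ell(n_0)/2}$. If the word at $n_i$ is typical, let $n_{i+1}$ be the first time supplied by the third condition. Otherwise stop. We call $(n_i)$ a *chain*.

By (8), $R_{n_{i+1}}\le K+1$. Each step has length at least $\ell/2$, so along the chain

$$
\big|\ln|D_{n_0,j}|-\lambda(j-n_0)\big|\le2\eta(j-n_0)+\eta\ell(j),\qquad R_j+1/\rho_j\le e^{C\ell(j)}. \tag{10}
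$$

If the chain stops at $n$, the first bound holds for $j\le n$ and the second for $j<n$.

### 4.3 Critical orbits

**Lemma 7.** *Suppose $\lambda>\beta$. For almost every $s$ and all large $N$, every ideal orbit with $f_{N-1}'(\theta_{N-1})=0$ satisfies, for all $j\ge N$,*

$$
|D_{N,j}|\ge \frac{e^{\beta(j-N)}}{H_N},\qquad R_{N,j}+\frac1{\rho_j}\le H_j,\qquad\text{where } H_j=e^{C\ln^2j}. \tag{11}
$$

*Proof.* Take $\ell(n)=\lceil\ln^2n\rceil$ and choose $\eta$ so that $\lambda'=\lambda-3\eta>\beta$. Fix $N$ and one of the finitely many critical points. By (10), it suffices to show that the chain starting at $N$, with $R_j=R_{N,j}$, never stops.

Put $Q=e^{\gamma\ell(N)/8}$ and $N'=N+\lceil\ln^5N\rceil$. Differentiating the ideal recursion gives

$$
\partial_s\theta_n=a_ND_{N,n}T_n,\qquad T_n=\sum_{j=N}^n\frac{a_{j-1}}{a_ND_{N,j}}.
$$

Let $\bar T_n$ be the sum of the absolute values of these terms.

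*The initial stretch.* We claim that, outside a set of $s$ of measure $Ce^{-c\ln^2N}$,

$$
\text{all words starting in }[N,N']\text{ are typical},\qquad \bar T_{N'}\le Q,\qquad |T_{N'}|\ge1/Q. \tag{12}
$$

First take the phases independent and uniform. Lemma 5 handles the words. Since $\Lambda>\ln\nu$, we have $\nu^q\prod_i\int|f_i'|^{-q}<1$ for small $q$. Hence $\mathbb E\bar T_{N'}^q\le C$, and $\bar T_{N'}>Q/2$ has probability at most $CQ^{-q}$.

Also $T_{N'}=a_{N-1}/a_N+T'/f_N'(\theta_N)$, with $T'$ independent of $\theta_N$. Given $T'$, the event $|T_{N'}|<2/Q$ confines $f_N'(\theta_N)$ to an interval of length $C/Q$. By (7), it has probability at most $CQ^{-c}$.

These conditions involve a single word of length $2\lceil\ln^5N\rceil$. The factors of 2 absorb a perturbation of that word by its own $\delta$, as in Lemma 5. Lemma 6 now proves the claim.

*Later times.* Suppose that $s\notin I_n$ satisfies (12) and that its chain reaches $n>N'$. By (10),

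$$
|D_{N,j}|\ge e^{\lambda'(j-N)-C\ell(N)}\qquad(N\le j\le n).
$$

The terms of $T_n$ beyond $N'$ are therefore negligible, so $\bar T_n\le2Q$ and $|T_n|\ge1/(2Q)$.

Let $V$ be the interval centered at $s$ with radius $r=c/(Q^3a_NA_{N,n})$, where $c$ is small. For $s'\in V$, apply Lemma 4 with $M=2Qa_Nr$. Each $D_{N,j}$ changes by a factor $1+O(c/Q^2)$, so $T_n$ changes by $O(c/Q)$. Thus $s'\mapsto\theta_n(s')$ is monotone on $V$ with bounded distortion. Since $R_{N,n}\le K+1$, its lifted image has length at least $c/Q^4$, with a new constant $c$.

Moreover, $A_{N,n}\ge c|D_{N,n}|$ and $n-N\ge c\ln^5n$. Therefore

$$
r\,a_{n+\ell}\,C^\ell\le e^{-(\lambda'-\beta)(n-N)+C\ell}\le\delta,\qquad \ell=\ell(n).
$$

So the word at $n$ for the parameter $s'$ is within $\delta$ of the ideal word that starts at $\theta_n(s')$ and uses the parameter $s$. If the former is nontypical, then $\theta_n(s')\in B_n(s)$. By (9), such $s'$ occupy a proportion at most $CQ^4e^{-\gamma\ell}\le Ce^{-\gamma\ell/2}$ of $V$.

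Any finite family of intervals has a subfamily with the same union and overlap at most two. Apply this to compact subsets of the set of $s\notin I_n$ that satisfy (12) and whose chain stops at $n$. That set has measure at most $Ce^{-\gamma\ell(n)/2}$.

These bounds and those for $I_n$ are summable over all pairs $n\ge N$, and the bound for (12) is summable over $N$. Borel–Cantelli completes the proof. ∎

### 4.4 Slave orbits

Now take $\ell(n)=\lceil\ln^3n\rceil$. Fix a master trajectory whose $s$ lies in only finitely many $I_n$. Start the slave at time $\bar t_{N_0}$, with $N_0$ large, according to normalized Lebesgue measure $\mathbb P$ on $W$. Its phases obey (6).

Let $d_n=-\ln\rho_n$, and call $n$ *exceptional* if $d_n>e^{\beta n/2}$. At such times the error in (6) may matter, so we restart the estimates after each of them.

Over time $t$, the slave flow and its local inverse have $C^2$ norms at most $e^{Ct}$ along bounded orbits. Push Lebesgue measure on a slightly larger annulus forward to time $\bar t_N$. Its density varies by a factor at most 2 on discs of radius $1/Z_N$ centered in the image of $W$, where $Z_N=\exp(Ce^{\beta N})$. For $N=N_0$ put $Z_N=1$.

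Let $N(n)$ be the least $N\in[N_0,n]$ such that $[N,n)$ contains no exceptional time. Define

$$
R_n=\frac{Z_N+A_{N,n}}{|D_{N,n}|},\qquad N=N(n).
$$

This sequence obeys (8) across nonexceptional times.

**Lemma 8.** *For measurable $B\subset\mathbb T$ and $R>0$, we have $\mathbb P\{R_n\le R,\ \theta_n\in B\}\le Cn(1+R)|B|$, with $C$ independent of $N_0$.*

*Proof.* Consider an orbit with $N(n)=N$ and $R_n\le R$. At time $\bar t_N$, take the arc $V$ of the circle $u=u_N$ centered at $\theta_N$ with radius $c/(Z_N+A_{N,n})$.

Along $V$, the error in (6) at step $j$ has derivative at most $C^jE_j$. For $N\le j<n$ we have $|D_{N,j+1}|\ge\exp(-Ce^{\beta j/2})$. Hence $\sum_jC^jE_j/|D_{N,j+1}|$ is small.

Lemma 4 applies with $M$ equal to twice the radius. Differentiating (6) then shows that $d\theta_n/d\theta_N$ is within a constant factor of $D_{N,n}$ throughout $V$. The lifted image of $V$ has length at least $c/R$, and the transported density is nearly constant on $V$. So $\{\theta_n\in B\}$ has relative measure at most $C(1+R)|B|$ in $V$.

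Use the covering argument of Lemma 7 on each circle, integrate over $u_N$, and sum over $N\le n$. ∎

Two applications of Borel–Cantelli show that almost every orbit satisfies, for all large $n$,

$$
d_n\le2\ln(2+2R_n)+3\ln n, \tag{13}
$$

$$
R_n\le e^{\gamma\ell/2}\ \Longrightarrow\ \text{the word at }n\text{ is typical}. \tag{14}
$$

For (13), sum Lemma 8 over the events $\{R_n\le2^l,\ \rho_n<4^{-l}n^{-3}\}$, $l\ge0$. For (14), the actual word is within $C^\ell E_n<\delta$ of the ideal one. Failure therefore requires $\theta_n\in B_n(s)$ and has probability at most $Cne^{-\gamma\ell/2}$.

**Lemma 9.** *If $s$ also satisfies Lemma 7, then for almost every orbit $R_n\le e^{C\ln^2n}$ for infinitely many $n$.*

*Proof.* Fix an orbit satisfying (13). All times below are large.

*Step 1: binding.* Suppose $f_j$ has critical points. Compare the orbit with the ideal orbit that starts at time $j$ from the nearest one, and mark the quantities of that orbit by stars. Put $\zeta=\rho_j|f_j'(\theta_j)|$. By (7), the two orbits are at distance at most $C\zeta+E_j$ at time $j+1$.

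Let $\tilde d_j=\min(d_j,e^{\beta j/2})$. For $j<i\le j+c\tilde d_j$, the distance is at most $C^{i-j}e^{-\tilde d_j}\le e^{-\tilde d_j/2}$. Comparison with (11) gives

$$
\tilde d_j\ge\ln^3j\ \Longrightarrow\ d_i\le C\ln^2i\quad\text{for }j<i\le j+c\tilde d_j. \tag{15}
$$

Now suppose $j$ is not exceptional. Then $\zeta\ge\exp(-Ce^{\beta j/2})$, so by (11) all subsequent errors are absorbed by taking $M=C\zeta$ in Lemma 4, based at the starred orbit. Let $n'\ge j+1$ be the last time with $\zeta A^*_{j+1,n'}\le c$. By maximality,

$$
c/\zeta<A^*_{j+1,n'+1}=|D^*_{j+1,n'}|\big(R^*_{j+1,n'}+1/\rho^*_{n'}\big)\le H_{n'}|D^*_{j+1,n'}|.
$$

By Lemma 4, no time in $(j,n')$ is exceptional, and the starred and unstarred $D$ and $A$ are comparable. Since $\zeta R_{j+1}=\rho_jR_j+1$, recursion (8) gives

$$
R_{n'}\le CH_{n'}(\rho_jR_j+2),\qquad n'\le j+C(d_j+\ln^2j). \tag{16}
$$

The bound on $n'$ follows from (11) and the definition of $n'$. If $f_j$ has no critical points, (16) holds with $n'=j$.

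*Step 2: $\ln R_n\le n^5$ infinitely often.* Let $\hat d_n$ be the maximum of 1 and the $\tilde d_j$ with $N_0\le j<n$. If $N=N(n)>N_0$, then $\tilde d_{N-1}=e^{\beta(N-1)/2}$, so $\ln Z_N\le C\hat d_n^{\,2}$. Thus in all cases

$$
\ln R_n\le C(\hat d_n^{\,2}+n\hat d_n).
$$

It suffices to show that $\hat d_n\le n^2$ infinitely often. Otherwise there are arbitrarily large $j$ with $\tilde d_j=\hat d_{j+1}>j^2$. For $n=j+\lfloor c\tilde d_j\rfloor$, (15) then gives $\hat d_n\le Cn<n^2$, a contradiction.

*Step 3: descent.* Suppose $\ln R_n\le n^5$. We first show that $d_j\le3n^5$ on $[n,n+\ell)$. Let $j$ be the first time in this window with $d_j>\ell^2$, if there is one. Then $\ln R_j\le n^5+C\ell^3$, so (13) gives $d_j\le3n^5$. The rest of the window is covered by (15). In particular, the window contains no exceptional time.

Next we show that $A_{n,n+\ell}\ge e^{\gamma\ell/2}$. By (9), some point within $e^{-\gamma\ell}$ of $\theta_n$ has a typical ideal word. If the inequality failed, Lemma 4 with $M=2e^{-\gamma\ell}$ would give $|D_{n,n+\ell}|\ge ce^{(\lambda-\eta)\ell}$. This contradicts $|D_{n,n+\ell}|\le CA_{n,n+\ell}$.

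Choose $j\in[n,n+\ell)$ maximizing $|D_{n,j}|/\rho_j$. The maximum is at least $e^{\gamma\ell/2}/\ell$, so

$$
\rho_jR_j=\frac{R_n+A_{n,j}}{|D_{n,j}|/\rho_j}\le\ell e^{-\gamma\ell/2}R_n+\ell .
$$

Apply (16) at $j$. We obtain $n<n'\le n^6$; when $f_j$ has no critical points, $j>n$ because the maximum exceeds 1. Since $H_{n'}\le e^{C\ln^2n}$ and $\ell\ge\ln^3n$,

$$
R_{n'}\le\tfrac12R_n+e^{C\ln^2n}.
$$

As long as $R_n\ge4e^{C\ln^2n}$, this reduces $R$ by a factor at least $4/3$ and preserves the hypothesis $\ln R_n\le n^5$. The procedure must therefore reach a time at which $R_n<4e^{C\ln^2n}$. By Step 2 it can be started arbitrarily late. ∎

### 4.5 Proof of Theorem 1

Part (a) follows from Lemma 2(2) and (3).

For (b), Lemma 2(1) shows that null sets of $s$ correspond to null sets of $x(0)$. Every slave orbit in $\mathcal B$ eventually lies in $W$ at the times $\bar t_n$, and the flow preserves null sets. By Fubini's theorem, it suffices to work in the setting of §4.4.

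Take a sequence of values $\eta\to0$. For each of them, Lemma 9 and (14) produce a chain that never stops. By (10), there is an $N$ such that

$$
\ln|D_{N,n}|=\lambda n+o(n),\qquad |f_n'(\theta_n)|\ge e^{-n}\quad(n\ge N).
$$

The Jacobian of (6) is $\operatorname{diag}(f_n'(\theta_n),0)+O(E_n)$. It preserves the cone $|\delta u|\le|\delta\theta|$, and $\sum E_ne^n<\infty$. Hence the product of the Jacobians from $j$ to $n$ has norm comparable to $|D_{j,n}|$, for $j$ large. The flow before a fixed time contributes a fixed invertible matrix, and Lemma 3 controls intermediate times. Therefore

$$
\|\partial_yy(t)\|=e^{\lambda n+o(n)}\qquad(t\in J_n).
$$

Likewise, the linearized slave flow from $J_j$ to $J_n$ has norm at most $e^{\lambda(n-j)+o(n)}$, uniformly in $j\le n$. Variation of constants, Lemma 2(3) and $\beta<\lambda$ give

$$
\|\partial_xy(t)\|\le\sum_{j\le n}e^{\lambda(n-j)+\beta j+o(n)}=e^{\lambda n+o(n)} .
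$$

So $\|DF^t\|=e^{\lambda n+o(n)}$ too. Lemma 2(2) converts these estimates into (b).

For (c), start a chain at $N_0$, where $R_{N_0}=1$. By the estimate used for (14), it stops with probability at most $\sum_{n\ge N_0}Cne^{-\gamma\ell(n)/2}$. This is less than 1 for large $N_0$. On the remaining orbits, $R_n\le K+1$ infinitely often, which replaces Lemma 9 in the argument for $\partial_yy$.

Finally, choose $N_0$ and a time $t_*\ge\bar t_{N_0}$ that work for a positive-measure set of $x(0)$. The corresponding points at time $t_*$ form a subset of $\mathcal B$ of positive measure. ∎

### 4.6 Proof of Theorem 2

Let $h=\dot y^2/2+y^2/2+\alpha y^4/4$. Let $\vartheta\in\mathbb T$ be the angle variable of this Hamiltonian and $\Omega(h)$ its frequency. With $\varepsilon=\kappa k$, equation (3) becomes

$$
\dot h=k\big[(1-y^2)\dot y^2-\kappa m\,y\dot y\big],\qquad\dot\vartheta=\Omega(h)+O(k).
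$$

*The averaged cycle.* Let $P(h)$ be the mean of the bracket over $\vartheta$. It does not depend on $m$. On the level with amplitude $A$, put $y=A\xi$, so that

$$
|\dot y|=A\,w_A(\xi),\qquad w_A(\xi)=\sqrt{(1-\xi^2)\big(1+\alpha A^2(1+\xi^2)/2\big)}.
$$

Since $1/\Omega=4\int_0^1d\xi/w_A$, we have $\Omega'>0$. Also $P$ is a positive multiple of $1-A^2\langle\xi^2\rangle$, where the average is over $[0,1]$ with weight $w_A$.

The function $\partial_A\ln w_A$ increases with $\xi$, so $\partial_A\langle\xi^2\rangle=\operatorname{Cov}(\xi^2,\partial_A\ln w_A)\ge0$. Hence $P$ has a unique positive zero $h_*$. It has $A>1$ and $\chi_*=-P'(h_*)>0$.

Write $\Omega_*=\Omega(h_*)$ and $\varsigma=\Omega'(h_*)/\chi_*>0$, and let $y_*(\vartheta)$ be $y$ on this level. The frequency $\Omega_*$ is analytic in $\alpha$. It is nonconstant because $\Omega_*\ge c\sqrt\alpha$.

*Constant $m$.* Let $m$ range over a small complex neighborhood of $[0,1]$. The return map on $\vartheta=0$ is $h\mapsto h+kP(h)/\Omega(h)+O(k^2)$, and it is analytic in $(h,k,m)$. The implicit function theorem gives a limit cycle $h=h_*+kv_m(\vartheta)$, with $v_m$ analytic in $(\vartheta,k,m)$. Since $y\dot y=\Omega_*(y_*^2/2)'$ at $k=0$,

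$$
\partial_mv_m=-\kappa y_*^2/2+\mathrm{const}(m)+O(k).
$$

Put $v=(h-h_*)/k-v_m(\vartheta)$. On any fixed complex disc, the return map multiplies $v$ by $1-k\chi_*/\Omega_*+O(k^2)$. This factor differs from its value at $v=0$ by $O(k^2|v|)$. The return time differs from the period by $-kv\,(\Omega'(h_*)/\Omega_*^2+O(k))$.

The iterates $v_j$ satisfy $\sum_j|v_j|=O(1/k)$. So the linearizing coordinate of the return map is $v+O(k)$. Summing the time lags shows that the asymptotic phase on the section is $\varsigma v+O(k)$. Extending both along the flow gives

$$
\Theta_m=\vartheta+\varsigma v+O(k),\qquad U_m=v+O(k),
$$

with $\dot\Theta_m=\omega(m)=\Omega_*+O(k)$ and $\dot U_m=-\chi(m)U_m$. Here $\chi(m)=k\chi_*+O(k^2)$. These estimates are uniform on a complex strip in $\vartheta$ and any fixed disc in $v$. This proves (H1).

*Varying $m$.* Now let $m=m_i(t)=m(X_i(t))$, whose derivative decays exponentially in both directions. Then

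$$
\dot\Theta=\omega(m)+\dot m\,\partial_m\Theta_m,\qquad \dot U=-\chi(m)U+\dot m\,\partial_mU_m .
$$

By Cauchy's estimates,

$$
\partial_mU_m=\kappa y_*(\vartheta)^2/2+\mathrm{const}(m)+O(k),\qquad \partial_m\Theta_m=\varsigma\,\partial_mU_m+O(k).
$$

A solution with $U(-\infty)=0$ has $|U|\le C\int|\dot m|\,dt$. Choose the disc in $v$ larger than this bound, and then take $k$ small. The solution stays in the coordinate domain for all time, and $U(+\infty)=0$.

Apart from the damping term, the right sides have Lipschitz constant $C|\dot m|$. By Gronwall's inequality, the same conclusions hold for complex initial phases $\theta$ in a strip independent of $k$.

We have $\vartheta=\Theta-\varsigma U+O(k)$, and

$$
\frac d{dt}(\Theta-\varsigma U)=\omega_i+O\big(k|m-m(O_i)|+k|U|+k|\dot m|\big).
$$

Integration from $-\infty$ gives $\vartheta(t)=\theta+\Omega_*t+O(k(1+|t|))$. Substituting this into the equation for $\Theta$ yields, uniformly in the strip,

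$$
f_i(\theta)=\theta+\mathrm{const}+\kappa\psi_i(\theta)+O(k),\qquad
\psi_i(\theta)=\frac\varsigma2\int_{-\infty}^\infty\dot m_i(t)\,y_*(\theta+\Omega_*t)^2\,dt. \tag{17}
$$

*Nondegeneracy.* The $j$-th Fourier coefficient of $\psi_i$ is that of $\varsigma y_*^2/2$ multiplied by $\int\dot m_i(t)e^{2\pi\mathrm i j\Omega_*t}\,dt$. This integral is analytic in $\Omega_*$. At $\Omega_*=0$ it equals $m(O_{i+1})-m(O_i)$, which is nonzero because the $\sigma_i$ are distinct.

Outside a countable set of $\alpha$, therefore, none of these integrals vanishes. Since $y_*^2$ is nonconstant, so is $\psi_i$. This completes (H2) for small $k$.

If holomorphic functions converge uniformly on a strip to a limit that is not identically zero, the integrals over $\mathbb T$ of their log-moduli converge. To see this, factor out the finitely many zeros near $\mathbb T$. Applying this fact to $f_i'\to1+\kappa\psi_i'$ gives the limit of $\Lambda$. Applying it to $\psi_i'+1/\kappa\to\psi_i'$ gives

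$$
\sum_i\int\ln|1+\kappa\psi_i'|=3\ln\kappa+\sum_i\int\ln|\psi_i'|+o(1).\qquad∎
$$

## 5 Concluding remarks

When $\Lambda>\ln\nu$ and (G) holds, weak transient chaos has a deterministic rate. The $S$-exponent is $\Lambda/|\Gamma|$ almost everywhere in the basin, and perturbations grow as a superlinear power of time. The threshold is the point at which the slave's instability exceeds the one already present in the master. For the Van der Pol–Duffing slave at weak damping, the controlling quantity is the ratio $\varepsilon/k$, so strong coupling is not needed.

In this regime, any spread of measured exponents over random initial conditions is a finite-time effect. A run of duration $t$ contains only about $3\ln t/\ln\nu$ switches, which may explain the large error bars in [4].

Some cases remain open. We have not evaluated $\Lambda$ at the values $k=0.5$, $\alpha=2.5$ simulated in [4]. For $0<\Lambda\le\ln\nu$ we obtain the formula for $\lambda_S^y$ only on a set of positive measure, since Lemma 7 requires $\Lambda>\ln\nu$. We make no claim about $\lambda_S^y$ when $\Lambda\le0$ or when (G) fails.
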